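# A short proof of the Fluch–Nucinkis theorem on classifying spaces with virtually cyclic stabilisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluch and Nucinkis proved that an elementary amenable group of finite Hirsch length, with a bound on the orders of its finite subgroups, has a finite dimensional classifying space for the family of virtually cyclic subgroups. We prove this by one induction on the Hirsch length, with two cases, followed by a join. The model is assembled from actions on trees and Euclidean spaces. The proof uses no Bredon cohomology and no earlier dimension bound for polycyclic, soluble or elementary amenable groups.

## 1. Introduction

Write $\underline{E}G$ and $\underline{\underline{E}}G$ for the classifying spaces of $G$ for the families of finite and of virtually cyclic subgroups.

**Theorem 1** (Fluch–Nucinkis [FN]). *Let $G$ be an elementary amenable group of finite Hirsch length with a bound on the orders of its finite subgroups. Then $G$ has a finite dimensional model for $\underline{\underline{E}}G$.*

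Such a group is countable, by (F4) below, and this is our only use of the bound on finite subgroups. It therefore suffices to prove the following.

**Theorem 2.** *A countable elementary amenable group $G$ of finite Hirsch length $n$ has a model for $\underline{\underline{E}}G$ of dimension at most $4n+3$.*

### Earlier proofs

The proof in [FN] uses the structure theorem of Hillman–Linnell and Wehrfritz [HL, W] to reduce to nilpotent-by-abelian groups, and then reduces further to abelian-by-cyclic groups. It needs Bredon cohomology, Martínez-Pérez's spectral sequence, Selberg's lemma, and earlier dimension bounds for finite extensions, infinite cyclic extensions and polycyclic groups.

Degrijse and Petrosyan [DP1], building on [FN], replaced the bound on finite subgroups by the assumption that $G$ has cardinality $\aleph_r$ with $r$ finite. In [DP2] they obtained the best known result, the sharp bound $n+r+2$.

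The proof in [DP2] is the most direct earlier one that I know. It starts from the structure theorem and the Lück–Weiermann push-out [LW], which reduces the problem to commensurators of infinite cyclic subgroups. It determines the structure of such commensurators in groups $N\rtimes\mathbb Z$ and in (locally finite)-by-nilpotent-by-(virtually cyclic) groups [DP2, §3]. It also draws on [LW] for virtually polycyclic groups and on [DP1] for (locally finite)-by-(virtually cyclic) groups.

### What is new

The theorems are known; the contribution is the proof, and specifically the induction in Proposition 5. We never determine the structure of a commensurator. Instead we induct over all pairs $(K,C)$ in which $C$ is a commensurated cyclic subgroup of $K$, possibly trivial. This lets the induction pass to quotients as well as subgroups. Any one infinite virtually abelian quotient of $K$ then lowers the Hirsch length, and the only question is whether $C$ has finite image in it.

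This replaces all the special classes of groups listed above. The case $C=1$ also supplies the finite dimensional $\underline EG$ that we need, so we do not quote the theorem of Flores and Nucinkis [FlN].

Several ideas are borrowed. Sorting virtually cyclic subgroups by commensurability is due to Lück and Weiermann [LW]. Farley [Fa] used a join in place of mapping cylinders for CAT(0) groups. Case 2 of Proposition 5 adapts an observation found in [LW, Lemma 5.15] and [DP2, Proposition 3.2(b), Lemma 4.2]. Induction through virtually abelian quotients goes back to Hillman and Linnell; see [H, §1.5].

Section 2 recalls standard facts and Section 3 contains the proof. The two appendices are optional. Appendix A proves (F4) directly, which removes the structure theorem altogether. Appendix B shows that the same induction gives the sharp bound $n+2$ for countable groups.

## 2. Standard facts

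### Elementary amenable groups

These form the smallest class that contains all finite and all abelian groups and is closed under extensions and directed unions. The class is also closed under subgroups and quotients [C].

**(F1)** The Hirsch length $h$ vanishes on finite groups and satisfies $h(\mathbb Z)=1$ and $h(K)=h(N)+h(K/N)$. It does not increase on passing to subgroups, and it is the supremum of its values on finitely generated subgroups [H, Theorem 1.8].

**(F2)** An infinite finitely generated elementary amenable group $K$ has a quotient $Q$ with a normal subgroup $\mathbb Z^k$ of finite index, where $k\ge1$ [H, Lemma 1.7].

To see this, consider the property "every infinite finitely generated subgroup virtually maps onto $\mathbb Z$". It holds for finite and abelian groups and passes to directed unions. It passes to extensions, because a subgroup either has infinite image in the quotient or meets the kernel with finite index. So $K$ has a normal subgroup $K_0$ of finite index with infinite abelianisation, and we take $Q=K/[K_0,K_0]$.

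**(F3)** Such a group $Q$ has a $k$-dimensional model for $\underline EQ$.

This is the classical crystallographic action on $\mathbb R^k$, with an invariant triangulation. The action is proper and affine, its linear parts are given by conjugation on $\mathbb Z^k$, and the fixed set of a finite subgroup is a non-empty affine subspace.

**(F4)** An elementary amenable group of finite Hirsch length with a bound on the orders of its finite subgroups is countable.

Indeed, by [HL, W] it has a locally finite normal subgroup with countable quotient, and the bound makes that subgroup finite. See Appendix A for a direct proof.

### Classifying spaces

A *family* $\mathcal F$ is a non-empty set of subgroups of a group $K$, closed under conjugation and under taking subgroups. An *$\mathcal F$-complex* is a $K$-CW complex with stabilisers in $\mathcal F$. It is a *model* for $E_{\mathcal F}K$ if the fixed set of every $V\in\mathcal F$ is contractible. Models exist, and every $\mathcal F$-complex has a $K$-map to any model, unique up to $K$-homotopy [L].

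Let $\operatorname{gd}_{\mathcal F}K$ be the least dimension of a model. For $S\le K$, the notation $\operatorname{gd}_{\mathcal F}S$ refers to the members of $\mathcal F$ contained in $S$. Products and joins carry the CW topology.

The next two lemmas hold for all groups and are well known (compare [LW, 5.1 and 5.31]). We include their proofs.

**Lemma 3.** *Let $X$ be a $d$-dimensional $K$-CW complex with $X^V$ contractible for all $V\in\mathcal F$. If $\operatorname{gd}_{\mathcal F}S\le m$ for every cell stabiliser $S$, then $\operatorname{gd}_{\mathcal F}K\le d+m$.*

*Proof.* If $E$ is a model for $E_{\mathcal F}K$, then so is $X\times E$. The space $X^{(j)}\times E$ arises from $X^{(j-1)}\times E$ by attaching one piece $K\times_S(B^j\times E)$ along $K\times_S(\partial B^j\times E)$ for each orbit $K/S\times B^j$ of $j$-cells. As an $S$-space, $E$ is a model for $S$, so it is $S$-homotopy equivalent to a model of dimension at most $m$.

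Substitute this model for $E$ in each piece and make the attaching maps cellular. This preserves the $K$-homotopy type. By induction on $j$, the space $X^{(j)}\times E$ is $K$-homotopy equivalent to an $\mathcal F$-complex of dimension at most $j+m$. ∎

**Lemma 4.** *Let $K$ be the union of subgroups $K_1\le K_2\le\cdots$ with $\operatorname{gd}_{\mathcal F}K_i\le m$. If all members of $\mathcal F$ are finitely generated, then $\operatorname{gd}_{\mathcal F}K\le m+1$.*

*Proof.* The graph with vertex set $\coprod_iK/K_i$ and an edge from each $gK_i$ to $gK_{i+1}$ is a tree. Its stabilisers are conjugates of the $K_i$. Every $V\in\mathcal F$ lies in some $K_i$, so its fixed set is a non-empty subtree. Apply Lemma 3. ∎

## 3. The proof

Two subgroups are *commensurable* if their intersection has finite index in both. A subgroup $C\le K$ is *commensurated* if it is commensurable with all its conjugates. For a commensurated cyclic subgroup $C$, put
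$$\mathcal F(C)=\{V\le K : |V:V\cap C|<\infty\}.$$
This is a family, and it depends only on the commensurability class of $C$. It consists of the finite subgroups and the subgroups commensurable with $C$, so its members are virtually cyclic. In particular, $\mathcal F(1)$ is the family of finite subgroups.

**Proposition 5.** *Let $K$ be a countable elementary amenable group with $h(K)\le n<\infty$, and let $C\le K$ be a commensurated cyclic subgroup, possibly trivial. Then $\operatorname{gd}_{\mathcal F(C)}K\le 2n+1$.*

*Proof.* We induct on $n$. The group $K$ is an ascending union of finitely generated subgroups containing $C$. By Lemma 4, it suffices to prove the bound $2n$ when $K$ is finitely generated.

If $K$ is finite, a point is a model. Otherwise take $\pi\colon K\to Q$ as in (F2), with kernel $N$. By (F1), $1\le k\le n$ and $h(N)\le n-k$. In particular, this possibility does not arise when $n=0$.

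*Case 1: $\pi(C)$ is finite.* Let $K$ act through $\pi$ on the model $\mathbb R^k$ for $\underline EQ$. Every $V\in\mathcal F(C)$ has finite image in $Q$, so its fixed set is contractible.

A cell stabiliser $S$ contains $N$ with finite index, so $h(S)\le n-k$. The subgroup $C\cap N$ of $S$ has finite index in $C$, so it is commensurated and defines the same family as $C$. The induction hypothesis for $(S,C\cap N)$ and Lemma 3 give
$$\operatorname{gd}_{\mathcal F(C)}K\le k+2(n-k)+1\le 2n.$$

*Case 2: $\pi(C)$ is infinite.* Choose $c\in C$ such that $\pi(c)$ is a non-zero element of $\mathbb Z^k$. Let $g\in K$. Since $C$ is commensurated, $gc^ag^{-1}=c^b$ for some non-zero integers $a,b$. Conjugation by $\pi(g)$ is an automorphism of $\mathbb Z^k$ of finite order, and $\pi(c)$ is an eigenvector with eigenvalue $b/a$. Hence $b=\pm a$, and $g$ normalises every subgroup of $\langle c^a\rangle$.

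Intersect these subgroups $\langle c^a\rangle$ as $g$ runs over a finite generating set of $K$. The result is a subgroup $D$ of finite index in $C$ that is normal in $K$. The family $\mathcal F(C)=\mathcal F(D)$ consists of the subgroups with finite image in $K/D$. So a model for $\underline E(K/D)$ is a model for $E_{\mathcal F(C)}K$. Since $h(K/D)\le n-1$, the induction hypothesis for $(K/D,1)$ gives such a model of dimension at most $2n-1$. ∎

**Proof of Theorem 2.** Let $\mathcal C$ be the set of commensurability classes $[C]$ of infinite cyclic subgroups of $G$. The group $G$ acts on $\mathcal C$ by conjugation, and $C$ is a commensurated subgroup of the stabiliser $G_{[C]}$. Proposition 5 provides the following, all of dimension at most $2n+1$:

- a model $X$ for $\underline EG$;
- for one class $[C]$ in each $G$-orbit, a model $Y_C$ for $E_{\mathcal F(C)}G_{[C]}$.

Put $Y=\coprod G\times_{G_{[C]}}Y_C$. The fibre of the natural $G$-map $Y\to\mathcal C$ over any class $[D]$ is a model for $E_{\mathcal F(D)}G_{[D]}$. We claim that the join $X*Y$, which has dimension at most $4n+3$, is a model for $\underline{\underline E}G$.

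Every stabiliser in $X*Y$ fixes a point of $X$ or of $Y$, and so is virtually cyclic. Now let $V$ be virtually cyclic. Then $(X*Y)^V=X^V*Y^V$, where joining with the empty set changes nothing. A join is contractible if one of its factors is.

If $V$ is finite, then $X^V$ is contractible. If $V$ is infinite, choose an infinite cyclic subgroup $D$ of finite index in $V$. Then $V\le G_{[D]}$ and $V\in\mathcal F(D)$, so the fixed set of $V$ in the fibre over $[D]$ is contractible. If $V$ fixes a point over a class $[D']$, then $V$ is commensurable with $D'$, so $[D']=[D]$. Hence $Y^V$ is contractible. ∎

By (F4), this proves Theorem 1.

## Appendix A. Countability without the structure theorem

A bound on the orders of finite subgroups makes every locally finite subgroup finite. So (F4) follows from the next lemma, whose proof uses only (F1)–(F3).

**Lemma 6.** *Let $G$ be elementary amenable with $h(G)\le n<\infty$. If all locally finite subgroups of $G$ are countable, then $G$ is countable.*

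*Proof.* By (F2), elementary amenable torsion groups are locally finite. So we may assume that $G$ has an element $c$ of infinite order. Then $n\ge1$, and we induct on $n$.

*Step 1: the centraliser $Z$ of any element $a$ of infinite order is countable.* Since $h(Z/\langle a\rangle)\le n-1$, it suffices to show that each locally finite subgroup $T/\langle a\rangle$ of $Z/\langle a\rangle$ is countable. Define $\theta\colon T\to\mathbb Q$ by $\theta(x)=p/q$ whenever $x^q=a^p$ and $q\ge1$.

This is a homomorphism. Indeed, for $x,y\in T$ the central subgroup $\langle a\rangle$ has finite index $q$ in $\langle x,y,a\rangle$, and the transfer homomorphism to $\langle a\rangle$ is $z\mapsto z^q$. The kernel of $\theta$ is a torsion subgroup of $G$, hence countable. So $T$ is countable.

*Step 2: a countable normal subgroup.* Choose $e\ge1$ such that $u^e=1$ for every element $u$ of finite order in $\mathrm{GL}_k(\mathbb Z)$ with $k\le n$. This is possible because only finitely many roots of unity have degree at most $n$ over $\mathbb Q$. For $K\le G$, let $P(K)$ be the subgroup generated by all $e$-th powers in $K$, and let $M(K)=[P(K),P(K)]$.

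Suppose that $K$ is finitely generated and contains $c$, and let it act on $\mathbb R^k$ by (F2) and (F3). Then $P(K)$ acts by translations, so $M(K)$ acts trivially and has finite image in $Q$. Thus $h(M(K))\le n-1$. The group $M(G)$ is the directed union of these $M(K)$, so $h(M(G))\le n-1$. By induction, $M(G)$ is countable.

*Step 3.* The element $a=c^e$ has countable centraliser. Its conjugates under $P(G)$ lie in the countable set $aM(G)$, so $P(G)$ is countable. Its conjugates under $G$ lie in $P(G)$, so $G$ is countable. ∎

## Appendix B. The sharp bound

We show that $4n+3$ can be replaced by $n+2$ in Theorem 2. This recovers the countable case of [DP2, Theorem A]. The idea is to pay for ascending unions only once.

Let $\mathcal F$ be a family of virtually cyclic subgroups of a countable group $K$, and let $E$ be a model for $E_{\mathcal F}K$. Write $\delta_{\mathcal F}K\le m$ if every cocompact $\mathcal F$-complex has a $K$-map to the skeleton $E^{(m)}$. By cellular approximation, this does not depend on $E$. It suffices to test the cocompact subcomplexes of any one model. For a subcomplex of $E$, such a map is automatically $K$-homotopic in $E$ to the inclusion.

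**(i) Lemma 4 holds for $\delta$, with $m$ in place of $m+1$.** Write a cocompact $\mathcal F$-complex as $Z=KZ_0$, where $Z_0$ is a finite subcomplex. The set $\{g: gZ_0\cap Z_0\neq\varnothing\}$ is a finite union of cosets of finitely generated stabilisers, so it lies in some $K_i$. Then $Z=K\times_{K_i}K_iZ_0$, and a $K_i$-map $K_iZ_0\to E^{(m)}$ extends to a $K$-map on $Z$.

**(ii) Lemma 3 holds for $\delta$.** We show by induction on $j$ that every cocompact subcomplex $Z$ of $X^{(j)}\times E$ has a $K$-map to $E^{(j+m)}$. The induction starts with $X^{(-1)}=\varnothing$.

After enlarging $Z$, we may assume that it arises from a cocompact subcomplex $Z'$ of $X^{(j-1)}\times E$ by attaching finitely many pieces $K\times_S(B^j\times A)$, with $A$ an $S$-cocompact subcomplex of $E$. For each piece choose an $S$-homotopy $H_t\colon A\to E$ from the inclusion to a map into $E^{(m)}$. Define a $K$-map on $Z$ by the identity on $Z'$ and, on each piece, by
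$$(x,a)\mapsto\begin{cases}(2x,\,H_1(a)) & \text{if } |x|\le 1/2,\\ (x/|x|,\,H_{2-2|x|}(a)) & \text{if } |x|\ge 1/2.\end{cases}$$
Its image lies in $Z''\cup(X^{(j)}\times E^{(m)})$ for some cocompact subcomplex $Z''$ of $X^{(j-1)}\times E$.

By induction there is a $K$-map $Z''\to E^{(j+m-1)}$, which we may take to be cellular. Since $E$ is a model, it extends to a cellular $K$-map from this union to $E$. The remaining cells have dimension at most $j+m$, so the extension lands in $E^{(j+m)}$.

**(iii) If $\delta_{\mathcal F}K\le m$, then $\operatorname{gd}_{\mathcal F}K\le m+1$.** The set $\Omega=\coprod_{V\in\mathcal F}K/V$ is countable. So the standard model $E$, the realisation of the simplicial set with $p$-simplices $\Omega^{p+1}$, is a union of cocompact subcomplexes $Z_1\subset Z_2\subset\cdots$. After passing to a subsequence, each inclusion $Z_i\to Z_{i+1}$ is $K$-homotopic to a cellular map into $Z_{i+1}^{(m)}$. The mapping telescope of
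$$Z_1^{(m)}\to Z_1\to Z_2^{(m)}\to Z_2\to\cdots$$
is then $K$-homotopy equivalent both to $E$ and to the telescope of the $Z_i^{(m)}$. The latter has dimension at most $m+1$.

Now repeat the proof of Proposition 5 with (i) and (ii) in place of Lemmas 4 and 3. It gives $\delta_{\mathcal F(C)}K\le n$, since Case 1 yields $k+(n-k)$ and Case 2 yields $n-1$. By (iii), the complexes $X$ and $Y$ of Section 3 can be taken of dimension at most $n+1$.

Finally, following [LW], replace the join by the double mapping cylinder of
$$X\longleftarrow X\times\mathcal C\xrightarrow{\ f\ }Y,$$
where the left map is the projection and $f$ is induced by cellular $G_{[C]}$-maps $X\to Y_C$. This complex has virtually cyclic stabilisers and dimension at most $n+2$.

If $V$ is infinite virtually cyclic, its fixed set is $Y^V$, which is contractible. If $V$ is finite, then $f^V$ is a homotopy equivalence, because its source and target each have one contractible component over every point of $\mathcal C^V$. The fixed set of $V$ is therefore homotopy equivalent to the contractible space $X^V$. So the double mapping cylinder is a model for $\underline{\underline E}G$. ∎
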